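\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thrm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{exa}{Example}
\newtheorem*{rem}{Remark}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\cO{\mathcal{O}}
\def\cB{\mathcal{B}}
\def\sm{\smallsetminus}
\def\ddb{i\partial\bar\partial}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rm}{Rm}

\begin{document}

\title{A Gap Theorem for Twistor Spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a non-trivial twistor spinor on a compact $n$-orbifold vanishes at a point $p$, and that the orbifold is not conformally a quotient of the round sphere. We show that $n$ is even and that there are at most two independent twistor spinors. Unless $n=8$ and the associated Ricci-flat metric has holonomy $Spin(7)$, we prove that the order of the singularity group at $p$ exceeds the order at any other point by at least $n/2-1$. This bound is sharp, and for $n\ge6$ we determine all cases of equality.

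\medskip
\noindent{\it Mathematics Subject Classification}: 53C27, 53C25, 14E15.

\noindent{\it Keywords:} Orbifolds, twistor spinors, ALE spaces, crepant morphisms.
\end{abstract}

\maketitle

\section{Introduction}

A {\it twistor spinor} on a Riemannian spin manifold $(M^n,g)$ is a solution of the conformally covariant equation $\nabla_Y\phi+\frac1nY\cdot D\phi=0$. When $\phi$ has a zero, the metric $|\phi|^{-4}g$ is Ricci-flat, $\phi$ becomes parallel, and the zero becomes an asymptotically Euclidean end. By a theorem of Lichnerowicz \cite{Li}, the only compact manifold on which this happens is the conformal sphere.

Orbifolds leave more room. Belgun, Ginoux and Rademacher \cite{BGR} proved that on a compact orbifold the zero $p$ is unique, and that the singularity groups satisfy $\#\Gamma_q<\#\Gamma_p$ for all $q\ne p$, except on quotients of the sphere. They obtained examples by compactifying asymptotically locally Euclidean (ALE) spaces. They asked whether such examples exist in odd dimensions, and whether they can carry more than two independent twistor spinors.

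Our main result, Theorem \ref{main}, answers both questions for smooth orbifold metrics and makes the inequality sharp. Singularities need not be isolated. If $M$ is not a quotient of the sphere, then:
\begin{enumerate}
\item The dimension $n=2m$ is even, there are at most two independent twistor spinors, and the restricted holonomy group of $|\phi|^{-4}g$ is $SU(m)$ or, if $n=8$, possibly $Spin(7)$.
\item In the case of $SU(m)$, every point $q\ne p$ satisfies
$$\#\Gamma_q\le\Big(1-\frac{m-1}{\nu}\Big)\#\Gamma_p\le\#\Gamma_p-(m-1),$$
where $\nu$ is the largest order of an element of $\Gamma_p$ without eigenvalue $1$.
\item In the same case, for each $m\ge3$ and each value $r\ge m$ of $\#\Gamma_p$, exactly one conformal orbifold $M_{m,r}$ attains the gap $m-1$.
\end{enumerate}
We do not prove (2) for holonomy $Spin(7)$. We do show that this holonomy cannot occur when $\Gamma_p$ is cyclic or of odd order.

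The orbifold $M_{m,r}$ is obtained from $\C^m/\Z_r$, with weights $(1,\dots,1,r-m+1)$, by a weighted blow-up of the origin and the addition of a point at infinity. The Ricci-flat metric on the blow-up is taken from Apostolov and Rollin \cite{AR}. Its compactification is smooth by an argument of Beig and Chru\'sciel \cite{BC}.

To prove (2) we first show that, for $m\ge3$, a finite cover of $M\sm\{p\}$ is a crepant partial resolution of a quotient singularity. This adapts to orbifolds the holomorphic coordinates at infinity of Hein and LeBrun \cite{HL}. It also extends Joyce's exclusion of holonomy $Sp(m/2)$ for resolutions of isolated singularities \cite[Theorem 8.2.4]{Jo}. For crepant morphisms, the algebraic counterpart of the inequality in \cite{BGR} is the strict increase of the normalized volume, due to Liu and Xu \cite{LX}. Neither result gives a gap larger than one between the orders. We obtain the optimal gap by counting invariant polynomials with respect to a filtration adapted to the exceptional divisor.

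\section{Twistor spinors and ALE orbifolds}

We use the notions of spin orbifold and singularity group from \cite{BGR}. Orbifolds are connected and of dimension $n\ge3$, and metrics are $C^\infty$ in every chart. For $y\in\R^n$ we put $\rho=|y|$. The notation $f=O(\rho^a)$ includes the bounds $|\partial^kf|\le C_k\rho^{a-k}$ for all $k$.

\begin{defi}
A complete Riemannian orbifold is {\em ALE} with finite group $\Gamma\subset SO(n)$ if the complement of a compact set is $V/\Gamma$, where $V=\{\rho>\rho_0\}\subset\R^n$ carries a metric $\delta+O(\rho^{-\tau})$ with $\tau>0$. The action of $\Gamma$ need not be free.
\end{defi}

We enlarge $\rho_0$ whenever convenient. Our starting point is the following result.

\begin{thrm}[{\cite[Theorem 3]{BGR}}]\label{bgr}
If a non-trivial twistor spinor $\phi$ on a compact Riemannian spin orbifold $(M,g)$ vanishes at $p$, then it has no other zero. For $q\ne p$ one has $\#\Gamma_q\le\#\Gamma_p$, and equality implies that $M$ is conformally equivalent to $S^n/\Gamma_p$.
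\end{thrm}

In this situation we write
$$\Gamma=\Gamma_p,\qquad u=|\phi|^2,\qquad X=M\sm\{p\},\qquad\bar g=u^{-2}g.$$
The orbifold $(X,\bar g)$ is Ricci-flat and carries a parallel spinor \cite{KR,BGR}. Recall also that every twistor spinor satisfies
\begin{equation}\label{schouten}
\nabla_YD\phi=\tfrac n2L(Y)\cdot\phi,
\end{equation}
where $L$ is the Schouten tensor with the sign convention of \cite{BGR}. Hence $\nabla^2\phi$ vanishes at $p$, while $D\phi(p)\neq0$. After scaling $\phi$ we have $u=|w|^2+O(|w|^4)$ in normal coordinates $w$ at $p$. In the coordinates $y=w/|w|^2$ this gives $\bar g=\delta+O(\rho^{-2})$, so $X$ is ALE with group $\Gamma$.

\begin{lem}\label{cover}
The orbifold universal covering $\tilde X\to X$ is finite and extends to a covering $\tilde M\to M$ with a single point above $p$. If $\tilde\Gamma\subset\Gamma$ is the group of that point and $\tilde q$ lies above $q\in X$, then
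$$\#\Gamma_q/\#\Gamma\le\#\Gamma_{\tilde q}/\#\tilde\Gamma.$$
If $X$ is flat, then $M$ is conformally equivalent to $S^n/\Gamma$.
\end{lem}

\begin{proof}
We argue as in \cite{An}. If there are $N$ distinct deck transformations, a ball of radius $t+C$ in $\tilde X$ has at least $N$ times the volume of a ball of radius $t$ in $X$. Letting $t\to\infty$, Bishop's inequality for orbifolds \cite{Bo} gives $N\le\#\Gamma$.

Each end of $\tilde X$ is the quotient of $V$ by a subgroup of $\Gamma$. Adding a point to each end gives $\tilde M$. The lift of $\phi$ vanishes at all added points, so there is only one by Theorem \ref{bgr}. The degree of the covering is thus $[\Gamma:\tilde\Gamma]$, and it is at least $[\Gamma_q:\Gamma_{\tilde q}]$.

If $X$ is flat, then $\tilde X=\R^n$ and the finite deck group has a fixed point. Its order is $\#\Gamma$, by the volume growth of $X$. We are then in the equality case of Theorem \ref{bgr}.
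\end{proof}

Ricci-flat metrics are real analytic. Therefore the smooth part of $X$, all its charts, and $V$ have the same restricted holonomy group $H$, up to conjugacy. Tensors fixed by $H$ give parallel tensors on $\tilde X$.

\begin{lem}\label{hol}
If $X$ is not flat, then $H$ is one of $SU(n/2)$, $Sp(n/4)$, $G_2$ (with $n=7$) and $Spin(7)$ (with $n=8$). Moreover, every twistor spinor on $X$ is parallel.
\end{lem}

\begin{proof}
Suppose $H$ is reducible. As $V$ is simply connected, there is a parallel splitting $TV=T_1\oplus T_2$, and the curvature splits as $\Rm_1+\Rm_2$. The function $|\Rm_1|$ is constant along geodesics tangent to $T_2$. Since $\rho^2$ is uniformly convex on $V$, each of them runs to infinity in at least one direction. So $\Rm_1=0$. Likewise $\Rm_2=0$, a contradiction. The metric is not locally symmetric, because its curvature tends to zero. The list now follows from Berger's theorem and the existence of a parallel spinor \cite{Wa}; compare \cite{KR}.

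Let $\chi$ be a twistor spinor on $X$. By (\ref{schouten}), $D\chi$ is parallel, so $|\chi|^2$ has Hessian $c\bar g$ with the constant $c=2|D\chi|^2/n^2$. Suppose $c>0$. Then $|\chi|^2$ is proper, so backward orbits of its gradient flow $\Phi_t$ stay in compact sets. The flow consists of homotheties, so $|\Rm|(x)=e^{2ct}|\Rm|(\Phi_tx)\to0$ as $t\to-\infty$. This is impossible, hence $D\chi=0$ and $\nabla\chi=0$.
\end{proof}

The next lemma is the decay estimate of Bando, Kasue and Nakajima \cite{BKN}. We recall the proof to show that it only involves the end.

\begin{lem}\label{harm}
Let $\bar g=\delta+O(\rho^{-\tau})$, $\tau>0$, be a $\Gamma$-invariant Ricci-flat metric on $V$, with $n\ge4$. Near infinity there are $\Gamma$-equivariant harmonic coordinates in which $\bar g-\delta$ decays at a positive rate. In any such coordinates, $\bar g=\delta+O(\rho^{1-n})$.
\end{lem}

\begin{proof}
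We may assume $\tau<1$. Extend $\bar g$ to an invariant metric on $\R^n$, solve $\Delta_{\bar g}v_a=\Delta_{\bar g}y_a$ with $v_a=O(\rho^{1-\tau})$ (see \cite{Ba}), and average the map $y-v$ over $\Gamma$. In harmonic coordinates the Einstein equation for $h=\bar g-\delta$ has the form
\begin{equation}\label{einstein}
\Delta_0h=B_h(h,\partial^2h)+Q_h(\partial h,\partial h).
\end{equation}
Here $\Delta_0$ is the Euclidean Laplacian, and the bilinear maps $B_h,Q_h$ depend analytically on $h$. Thus a decay rate $\tau$ improves to any rate below $\min(2\tau,n-2)$. After finitely many steps, (\ref{einstein}) gives $h=C\rho^{2-n}+O(\rho^{1-n})$ with a constant matrix $C$. The leading term of the harmonic gauge condition is $C=\frac12(\tr C)I$, whence $C=0$.
\end{proof}

\begin{lem}\label{witten}
If $H=Spin(7)$, then $\Gamma$ is neither cyclic nor of odd order.
\end{lem}

\begin{proof}
We use Witten's argument \cite{Wi}. In the coordinates of Lemma \ref{harm}, trivialize the spinor bundle of $V$ by the frame $\bar g^{-1/2}\partial_y$. The connection form is $O(\rho^{-n})$, and $\Gamma$ acts by constant matrices. The real parallel half-spinor converges to a $\Gamma$-fixed vector of $\R^8$, on whose orthogonal complement $\Gamma$ acts through $SO(7)$. If $\Gamma$ is cyclic or of odd order, it fixes a non-zero vector in this complement. Cutting that vector off gives a spinor field $\psi_0$ on $X$ with $\nabla\psi_0=O(\rho^{-n})$.

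Let $\mathcal H$ be the completion of the compactly supported spinors for the norm $\|\nabla\chi\|_{L^2}$. By Hardy's inequality, its elements satisfy $\chi/\rho\in L^2$ on the end. The Lichnerowicz formula gives $\|\nabla\psi\|_{L^2}=\|D\psi\|_{L^2}$ on $\psi_0+\mathcal H$, since the boundary term of $\psi_0$ is $O(\rho^{-1})$. Let $\psi$ minimize this norm. Then $D\psi$ is an $L^2$ harmonic spinor, hence parallel, hence zero. So $\psi$ is a second parallel spinor, asymptotic to $\psi_0$. But $Spin(7)$ fixes only a line of spinors.
\end{proof}

\section{Conformal inversion in odd and even dimensions}

The regularity of a conformal completion at infinity is known to depend on the parity of the dimension, see \cite{BC,CC}. In our setting this leads to a rigidity statement.

\begin{prop}\label{odd}
If $n$ is odd, then $X$ is flat.
\end{prop}

\begin{proof}
Let $f$ be the array of components of the $(0,4)$ curvature tensor of $\bar g$ in the coordinates $y=w/|w|^2$. The equation $\nabla^*\nabla\Rm=\Rm*\Rm$ and the decay $\bar g=\delta+O(\rho^{-2})$ give
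\begin{equation}\label{curv}
|\Delta_{\bar g}f|\le C\big(\rho^{-3}|\partial_yf|+\rho^{-4}|f|\big),
\end{equation}
where the scalar Laplacian acts on each component. The curvature of $\bar g$ is $u^{-2}$ times the Weyl tensor of $g$, and
\begin{equation}\label{inv}
\partial_{y_a}=|w|^2\partial_{w_a}-2w_a\textstyle\sum_bw_b\partial_{w_b}.
\end{equation}
Therefore $u^2f$ is a smooth function of $w$ near $0$.

Suppose that it has a first non-zero Taylor term $P(w)$. Then $f=f_0+O(\rho^{j-1})$, where $f_0=|w|^{-4}P(w)$ is homogeneous in $y$ of some degree $j\le-4$ and satisfies $f_0(-y)=(-1)^jf_0(y)$. By (\ref{curv}), $f_0$ is harmonic on $\R^n\sm\{0\}$. Its restriction to the unit sphere is then a spherical harmonic of degree $2-n-j$, which has parity $(-1)^{n+j}$. This is impossible for odd $n$.

So $F=u^{1-n/2}f$ is smooth in $w$ and vanishes to infinite order at $0$. The conformal Laplacian of $g$ maps $F$ to $u^{-1-n/2}\Delta_{\bar g}f$. Hence (\ref{curv}) and (\ref{inv}) imply
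$$|\Delta_gF|\le C(|\partial_wF|+|F|).$$
By Aronszajn's theorem \cite{Ar}, a vector-valued solution of this inequality with a zero of infinite order vanishes near that zero. Thus $X$ is flat near infinity, and everywhere by analyticity.
\end{proof}

In even dimensions smoothness is no restriction. The analytic part of the next statement is due to Beig and Chru\'sciel \cite{BC}, who treat stationary space-times. We include the short proof, since we need it equivariantly. It shows in particular that, for $n\ge6$, the finitely differentiable examples of \cite{BGR} can be made analytic.

\begin{prop}\label{even}
A Ricci-flat ALE orbifold of even dimension $n\ge6$ has a smooth conformal one-point compactification, real analytic near the added point $p$. Parallel spinors extend to twistor spinors vanishing at $p$.
\end{prop}

\begin{proof}
Take the coordinates $y$ of Lemma \ref{harm}, put $w=y/|y|^2$, and write $h=|w|^{n-2}f(w)$. Then $|\partial^kf|\le C_k|w|^{1-k}$. We have $\Delta_0h=|w|^{n+2}\Delta_wf$ and $\partial_{y_a}h=|w|^{n-2}P_af$, where $P_a$ is the operator (\ref{inv}) minus $(n-2)w_a$. So (\ref{einstein}) becomes
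$$\Delta_wf=|w|^{n-6}\big(B_h(f,PPf)+Q_h(Pf,Pf)\big).$$
The right side is a Lipschitz function of $w$ and $f$ is bounded, so $f$ extends to a $C^{2,\alpha}$ solution across $0$. As $n\ge6$ is even, the system is real analytic in all its arguments. Its principal part at $w=0$ is the Laplacian. Solutions of class $C^{2,\alpha}$ of analytic elliptic systems are analytic \cite{Mo}. With $S=|w|^2I-2ww^{T}$, the metric $|w|^4\bar g$ has the analytic matrix $I+|w|^{n-6}SfS$ in the coordinates $w$.

The punctured chart is simply connected, so the lift of $\Gamma$ to its spin bundle extends over $0$. A twistor spinor corresponds to a parallel section for a smooth connection, and such sections extend across a point \cite[Section 4]{BGR}. Its length is a constant multiple of $|w|$, so it vanishes at $p$.
\end{proof}

\section{A description of ALE Calabi--Yau orbifolds}\label{sec:cy}

In this section $X$ is simply connected as an orbifold and not flat, $n=2m\ge6$, and $H\subset SU(m)$. Thus $X$ has a parallel complex structure $J$, K\"ahler form $\omega$ and holomorphic volume form $\Omega$. On $V$ these agree up to $O(\rho^{-2})$ with constant $\Gamma$-invariant tensors. We use the latter to identify $\R^n$ with the standard $\C^m$, with linear coordinates $\zeta$. The group $\Gamma$ and all the groups $\Gamma_q$ lie in $SU(m)$. In particular they contain no complex reflections. So the singular set has complex codimension at least two, and the singularity groups are determined by the underlying normal complex space.

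Let $R=\C[z_1,\dots,z_m]^\Gamma$, and let $R_k$ be its part of degree $k$.

\begin{prop}\label{crepant}
There is a proper holomorphic map $\pi:X\to\C^m/\Gamma$ with the following properties.
\begin{enumerate}
\item $E=\pi^{-1}(0)$ is a divisor, and $\pi$ is an isomorphism off $E$. In the resulting coordinates $z$ we have $\Omega=dz_1\wedge\dots\wedge dz_m$ and $\bar g=\delta+O(|z|^{1-n})$.
\item Some element of $\Gamma$ has eigenvalues $e^{2\pi ia_j}$ with $a_j>0$ and $\sum a_j=1$. In particular, the largest order $\nu$ of an element without eigenvalue $1$ is at least $m$.
\item Every $f\in R_k$ vanishes to order at least $k/\nu$ along each component of $E$.
\item Every $\Gamma$-invariant linear vector field on $\C^m$ lifts to a complete holomorphic vector field on the orbifold $X$.
\end{enumerate}
\end{prop}

\begin{proof}
We first construct holomorphic coordinates on the end. The function $\rho^2:V\to(\rho_0^2,\infty)$ is proper and strictly plurisubharmonic. Since $m\ge3$, the filling theorem of Rossi and Andreotti--Siu \cite{Ro,AS} shows that $V$ is the complement of a compact set in a normal Stein space $Y$.

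For large $\rho$, the function $\varphi=n\log\rho+1/\rho$ satisfies $\ddb\varphi\ge c\rho^{-3}\omega$. Indeed this holds for the flat complex structure, and the error is $O(\rho^{-4})$. Composing with a convex function, we extend $\varphi$ to a smooth plurisubharmonic function on $Y$ without changing it far out. Let $\chi$ be a cut-off function, equal to $1$ near infinity and supported where the lower bound holds. Put $\beta_j=\bar\partial(\chi\zeta_j)\wedge\Omega=O(\rho^{-2})$. Computed in the metric $\ddb\varphi$,
$$\int|\beta_j|^2e^{-\varphi}\le C\int_{\rho_0}^\infty\rho^3\rho^{-4}\rho^{-n}\rho^{n-1}\,d\rho<\infty.$$
On a Stein manifold, this finiteness implies that $\beta_j=\bar\partial\eta_j$ for an $(m,0)$-form with $\int|\eta_j\wedge\bar\eta_j|e^{-\varphi}<\infty$ \cite[VIII.6]{De}. We apply this off the zero set of a non-zero holomorphic function vanishing on the singularities of $Y$. That set is removable for $L^2$ holomorphic forms. On $V$ write $\eta_j=v_j\Omega$. Then $z_j=\chi\zeta_j-v_j$ is holomorphic and $\int_V|v_j|^2\rho^{-n}<\infty$. Elliptic estimates on balls of radius $\rho/2$ give $v_j=O(1)$.

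After averaging over $\Gamma$, the map $z$ is an equivariant coordinate system near infinity, in which $\bar g=\delta+O(\rho^{-1})$. Holomorphic functions are harmonic, so Lemma \ref{harm} improves this to $O(\rho^{1-n})$. The holomorphic function $\Omega/dz$ tends to $1$, and so equals $1$ by the theorems of Hartogs and Liouville.

The normal space $X$ has an exhaustion which is strictly plurisubharmonic outside a compact set. By Hartogs' theorem on its Remmert reduction, holomorphic functions defined near infinity extend to $X$. Extending generators of $R$, we obtain a proper map $\pi:X\to\C^m/\Gamma$ which is biholomorphic over the complement of a compact set. The target is normal, so $\pi$ is an isomorphism off the union $E$ of its positive-dimensional fibres. The set $\pi(E)$ is compact and analytic, hence finite. If $E$ were empty, $X$ would have a point with group $\Gamma$, and it would be flat by Theorem \ref{bgr}.

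The set $E$ has pure codimension one. To see this, suppose that it has codimension at least two in a chart $B$, a ball. Removing from $B$ the points over $E$ and over the singular set leaves a simply connected set, on which $\pi$ lifts to $\C^m$. The lift extends to $B$ and pulls $dz$ back to $\Omega$. It is therefore locally invertible, and $B$ does not meet $E$.

Next we use the discrepancy computation of Ito and Reid \cite{IR}. At a general point of a component of $E$, choose coordinates $(s,x')$ with $E=\{s=0\}$. There $z$ is a bounded multivalued map with monodromy $\gamma\in\Gamma$, say of order $l$. Hence $z$ is holomorphic in $(s^{1/l},x')$, and on $s=0$ it has a constant value $z^0$ fixed by $\gamma$. In an eigenbasis of $\gamma$,
$$z_j-z_j^0=s^{a_j}h_j(s,x'),\qquad a_j\in(0,1]\cap\tfrac1l\Z,$$
where the $h_j$ are holomorphic and the $e^{2\pi ia_j}$ are the eigenvalues. So $dz_1\wedge\dots\wedge dz_m$ is $s^{\sum a_j-1}$ times a holomorphic form. As $\Omega$ has no zero, $\sum a_j\le1$. As $\det\gamma=1$, we get $\sum a_j=1$. Thus all $a_j<1$, so $\gamma$ has no eigenvalue $1$ and $z^0=0$. Also $m\le l\le\nu$ and $|z|\le C|s|^{1/\nu}$. This proves (1), (2) and (3).

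For a vector field $\xi$ as in (4), the form $\iota_\xi\Omega$ is polynomial in $z$. It is therefore holomorphic in $(s^{1/l},x')$. It is also invariant under the monodromy, hence holomorphic in $(s,x')$. Since $\Omega$ has no zero, $\xi$ extends across the general points of $E$. By Hartogs' theorem it extends in every chart. It is complete because $\pi$ is proper.
\end{proof}

Let $\T$ be a complex torus of linear maps which contains the scalars and commutes with $\Gamma$. By (4) it acts on $X$.

\begin{lem}\label{fixed}
The closure of the $\T$-orbit of any $q\in X$ contains a fixed point $q'\in E$, and $\#\Gamma_q\le\#\Gamma_{q'}$.
\end{lem}

\begin{proof}
The set $K=\overline{\T q}\cap E$ is compact and invariant. It is non-empty because $\pi$ is proper. Average $\omega$ over the maximal compact subgroup of $\T$, and let $\xi$ generate a dense subgroup of it. Since $H^1(X,\R)=0$, the field $\xi$ has a Hamiltonian for the averaged form. The gradient of this function is $\pm J\xi$, whose flow preserves $K$. So $\xi$ vanishes at a point $q'$ where the Hamiltonian is maximal on $K$. Finally, $\#\Gamma_x$ is constant on orbits and upper semicontinuous in $x$.
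\end{proof}

\section{Main results}

The orbifolds $M_{m,r}$ in the following statement are constructed in Example \ref{ex1}, independently of this section.

\begin{thrm}\label{main}
Let $M$ be a compact Riemannian spin orbifold of dimension $n\ge3$ with a non-trivial twistor spinor vanishing at $p$. Assume that $M$ is not conformally equivalent to $S^n/\Gamma_p$.
\begin{enumerate}
\item The dimension $n=2m$ is even, and the space of twistor spinors has complex dimension at most two. The group $H$ is $SU(m)$, or else $n=8$ and $H=Spin(7)$. In the latter case the space of twistor spinors is one-dimensional, and $\Gamma_p$ is non-cyclic of even order.
\item If $H=SU(m)$, then $\Gamma_p$ has elements without eigenvalue $1$, and their largest order $\nu$ is at least $m$. Every $q\ne p$ satisfies
\begin{equation}\label{gap}
\#\Gamma_q\le\Big(1-\frac{m-1}\nu\Big)\#\Gamma_p\le\#\Gamma_p-(m-1).
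\end{equation}
\item If $H=SU(m)$, $m\ge3$ and $r=\#\Gamma_p$, then $\#\Gamma_q=r-(m-1)$ for some $q$ if and only if $M$ is conformally equivalent to $M_{m,r}$.
\end{enumerate}
\end{thrm}

\noindent{\it Proof.} We first settle (1). We then prove (2) for $m\ge3$, by estimating one sum from below and from above. Dimension four and the equality case come last.

\medskip\noindent{\bf Step 1: the holonomy.}
By Lemma \ref{cover}, $X$ is not flat, so $n$ is even by Proposition \ref{odd}. Suppose $H=Sp(m/2)$ with $m\ge4$, and apply Section \ref{sec:cy} to $\tilde X$. The group $\tilde\Gamma$ preserves a complex symplectic form, namely the limit of the parallel one. The numbers $a_j$ in Proposition \ref{crepant}(2) then come in pairs $a,1-a$. Their sum is $m/2>1$, a contradiction. The groups $SU(m)$ and $Spin(7)$ fix spaces of spinors of dimension two and one, respectively \cite{Wa}. So (1) follows from Lemmas \ref{hol} and \ref{witten}.

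From now on $H=SU(m)$. By Lemma \ref{cover}, assertion (2) for $\tilde M$ implies (2) for $M$, even with the number $\tilde\nu\le\nu$ belonging to $\tilde\Gamma$. The equality $\#\Gamma_q=\#\Gamma-(m-1)$ then forces $\tilde\nu=\#\Gamma$, so that $\tilde\Gamma=\Gamma$ is cyclic and $\tilde X=X$. We may therefore assume that $X$ is simply connected.

\medskip\noindent{\bf Step 2: a filtration.}
Let $m\ge3$. By Lemma \ref{fixed} we may assume that $q\in E$ is fixed by the scalars. Let $\xi$ be the lift of the Euler field. In a chart at $q$, the lifted circle action and $\Gamma_q$ commute and generate a compact group. Choose holomorphic coordinates $x$, centred at $q$, in which this group acts linearly. We regard $R$ as a subring of $\cO=\C\{x\}$.

Let $s\in\cO$ be a reduced equation of the preimage of $E$. By averaging we may assume that the compact group acts on $s$ by a character. Let $\mu\ge1$ be the order of $s$ at $0$, and $s_\mu$ its lowest homogeneous part. Put
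$$\kappa=1-\frac{m-1}\nu,\quad\Lambda=\frac\mu\kappa,\quad A=m-\mu+\Lambda,\quad\eta=\frac\Lambda\nu,\quad T=\frac{m+1+(m-1)\eta}m.$$
Then $0<\kappa<1$, $\Lambda>\mu$, and
\begin{equation}\label{one}
mT-A=1+\mu-\kappa\Lambda=1.
\end{equation}

Write $\cO=\C\{x,t\}/(s-t)$, and give each $x_i$ the weight $1$ and $t$ the weight $\Lambda$. For $0\ne f\in\cO$, let $v(f)$ be the largest weighted order of a representative of $f$. It is finite, since $f$ vanishes at $0$ to order at least $\kappa v(f)$. The initial form of $s-t$ is $s_\mu$, because $\Lambda>\mu$. So the graded ring of this filtration is
$$G=\C[x,t]/(s_\mu).$$
It splits into $\Gamma_q$-modules $G_{k,\lambda,b}$ according to the eigenvalue $k$ of $\xi$, the weight $\lambda$, and the degree $b$ in $t$.

By Proposition \ref{crepant}(3), each $f\in R_k$ is divisible by $s^{\lceil k/\nu\rceil}$. Since $t$ is not a zero divisor in $G$, the initial form of $f$ is divisible by $t^{\lceil k/\nu\rceil}$. Thus it lies in
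\begin{equation}\label{initial}
\bigoplus_{b\ge k/\nu}\big(G_{k,v(f),b}\big)^{\Gamma_q}.
\end{equation}
Choose a basis of each $R_k$ whose initial forms are linearly independent. Let $\cB_N$ be the union of these bases for $k\le N$. We shall estimate
$$\Sigma_N=\sum_{f\in\cB_N}\big(T\deg f-v(f)\big)\qquad\text{as }N\to\infty.$$

\medskip\noindent{\bf Step 3: the lower bound.}
The proof of the next lemma uses the product of the elements of a basis, an idea taken from the basis-type divisors of Fujita and Odaka \cite{FO}.

\begin{lem}\label{basis}
$\displaystyle\sum_{f\in\cB_N}v(f)\le\frac A{\#\Gamma}\,\frac{N^{m+1}}{(m+1)!}+O(N^m)$.
\end{lem}

\begin{proof}
Put $\varrho(x)=\max(|x|,|s(x)|^{1/\Lambda})$, so that $|f|\le C_f\varrho^{v(f)}$ near $0$. For small $\varepsilon$ we have
\begin{equation}\label{sublevel}
\vol\{\varrho\le\varepsilon\}\ge c\,\varepsilon^{2A}.
\end{equation}
Indeed, in generic linear coordinates $s$ is a unit times $\prod_{i=1}^\mu(x_m-c_i(x'))$, with roots satisfying $|c_i(x')|\le C|x'|$. For a small constant $c'$, the conditions $|x'|\le c'\varepsilon$ and $\min_i|x_m-c_i(x')|\le c'\varepsilon^{\Lambda-\mu+1}$ imply $\varrho\le\varepsilon$. Fubini's theorem gives (\ref{sublevel}).

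The $R$-module $\C[z]$ has rank $\#\Gamma$. Fix that many $R$-independent polynomials $h_j$, of degree at most $N_0$. The products $fh_j$, $f\in\cB_N$, are linearly independent over $\C$. Order them by decreasing $v(f)$. Subtracting from each a linear combination of its predecessors, we make their lexicographic leading monomials distinct. Let $F$ be the product of the resulting polynomials. For $x$ near $0$ and every $z\in\C^m$ above $\pi(x)$, the ordering ensures that
\begin{equation}\label{small}
|F(z)|\le C_N\,\varrho(x)^W,\qquad W=\#\Gamma\sum_{f\in\cB_N}v(f).
\end{equation}

Each exponent in the leading monomial of $F$ is at most
$$K=\sum_{|\alpha|\le N+N_0}\alpha_1=\binom{N+N_0+m}{m+1}.$$
It follows that $|F|^{-2a}$ is integrable on bounded sets for $0<a<1/K$. To see this, write $F$ as its leading coefficient $F_1(z_2,\dots,z_m)$ times at most $K$ factors $z_1-c_i$. By H\"older's inequality, the integral of $\prod|z_1-c_i|^{-2a}$ over a fixed disc is bounded independently of the roots. Now repeat the argument with $F_1$.

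The map $\pi$ preserves the volume form and is injective off $E$. Hence (\ref{small}) shows that $\varrho^{-2aW}$ is integrable near $0$, and (\ref{sublevel}) gives $aW\le A$. Letting $a\to1/K$ we obtain $W\le AK$, which is the claim.
\end{proof}

By Molien's formula, $\#\cB_N=N^m/(m!\,\#\Gamma)+O(N^{m-1})$. Summation by parts gives
$$\sum_{f\in\cB_N}\deg f=\frac m{\#\Gamma}\,\frac{N^{m+1}}{(m+1)!}+O(N^m).$$
Together with Lemma \ref{basis} and (\ref{one}), this yields
\begin{equation}\label{lower}
\liminf_{N\to\infty}\frac{(m+1)!}{N^{m+1}}\,\Sigma_N\ge\frac1{\#\Gamma}.
\end{equation}

\medskip\noindent{\bf Step 4: the upper bound.}
We need an inequality from convex geometry. Write $|y|_1=y_1+\dots+y_m$ for $y\in\R^m_{\ge0}$.

\begin{lem}\label{convex}
Let $\ell$ be any linear form on $\R^m$, and let
$$P=\{y\in\R^m_{\ge0}:\ \ell(y)\le1,\ \ y_m\ge\eta\,\ell(y),\ \ |y|_1\le T\ell(y)\}.$$
Then $\int_P(T\ell(y)-|y|_1)\,dy\le1/(m+1)!$.
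\end{lem}

\begin{proof}
A compact set $K\subset\R^j_{\ge0}$ of positive volume and with barycentre $b$ satisfies
\begin{equation}\label{bary}
j!\,\vol K\le(j+1)^j\,b_1\cdots b_j.
\end{equation}
Indeed, after scaling the axes we may assume that all $b_i=1/(j+1)$. Among sets of volume $\tau^j/j!$, the mean of $|y|_1$ is least for the simplex $|y|_1\le\tau$, where it equals $j\tau/(j+1)$. For $K$ this gives $\tau\le1$.

We may assume that $\theta=m!\,\vol P$ is positive. Then $P$ is the cone with vertex $0$ over $Q=P\cap\{\ell=1\}$. Let $c$ be the barycentre of $Q$. The barycentre of $P$ is $\frac m{m+1}c$, so our integral equals $m\theta(T-|c|_1)/(m+1)!$.

Let $P'$ be the cone with vertex $0$ over $Q-\eta e_m$. It is still contained in $\R^m_{\ge0}$. Let $Q'\subset\R^{m-1}_{\ge0}$ be the projection of $Q$ along $e_m$. Then
$$m!\,\vol P'=|1-\eta\ell(e_m)|\,\theta,\qquad(m-1)!\,\vol Q'=|\ell(e_m)|\,\theta.$$
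Applying (\ref{bary}) to $P'$ and to $Q'$ gives
\begin{align*}
|1-\eta\ell(e_m)|\,\theta&\le m^mc_1\cdots c_{m-1}(c_m-\eta),\\
|\ell(e_m)|\,\theta&\le m^{m-1}c_1\cdots c_{m-1}.
\end{align*}
Both inequalities are trivial when the left side vanishes. Add $\eta$ times the second to the first, and use the inequality of arithmetic and geometric means:
$$\theta\le m^mc_1\cdots c_{m-1}\big(c_m-\tfrac{m-1}m\eta\big)\le\big(|c|_1-\tfrac{m-1}m\eta\big)^m.$$
Hence $m\theta(T-|c|_1)\le\theta(m+1-m\theta^{1/m})\le1$.
\end{proof}

Put $\Psi(k,\lambda,b)=Tk-\lambda$ if $k\le N$, $b\ge k/\nu$ and $\lambda\le Tk$, and put $\Psi=0$ otherwise. By (\ref{initial}) and the choice of the bases,
\begin{equation}\label{trace}
\Sigma_N\le\frac1{\#\Gamma_q}\sum_{\sigma\in\Gamma_q}\ \sum_{k,\lambda,b}\Psi(k,\lambda,b)\,\tr(\sigma|G_{k,\lambda,b}).
\end{equation}
Fix $\sigma$, and diagonalize $\sigma$ and $\xi$ simultaneously. Let $x^\beta$ be the lexicographic leading monomial of $s_\mu$. The monomials $x^\alpha t^b$ not divisible by $x^\beta$ form a basis of $G$ consisting of eigenvectors. Their exponents fill the $\mu$ {\it sheets}
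$$\{\alpha_i=j\},\qquad1\le i\le m,\quad0\le j<\beta_i.$$
Each sheet has $m$ free exponents. On the support of $\Psi$ all exponents, and $\Psi$ itself, are $O(N)$. So the intersections of different sheets contribute $O(N^m)$, and we may treat the sheets separately.

Suppose $\sigma\ne1$. Since $\det\sigma=1$, at least two of its eigenvalues differ from $1$. On each sheet, one of them belongs to a variable whose exponent is free. As a function of that exponent, $\Psi$ is affine on an interval and zero elsewhere. Summation by parts bounds the sum over this exponent by $O(N)$. So $\sigma$ contributes $O(N^m)$ to (\ref{trace}).

Now let $\sigma=1$. On a sheet use the coordinates $y=((\alpha_l)_{l\ne i},\Lambda b)$, which range over the non-negative points of a lattice of covolume $\Lambda$. Up to additive constants, $\lambda=|y|_1$ and $k=\ell(y)$ for some linear form $\ell$. After division by $N$, the support of $\Psi$ satisfies the inequalities defining $P$ up to errors $O(1/N)$. Comparing with Riemann sums and using Lemma \ref{convex}, we see that the sum of $\Psi$ over the sheet is at most $(\Lambda^{-1}+o(1))N^{m+1}/(m+1)!$. There are $\mu$ sheets, and $\mu/\Lambda=\kappa$. Therefore
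$$\limsup_{N\to\infty}\frac{(m+1)!}{N^{m+1}}\,\Sigma_N\le\frac\kappa{\#\Gamma_q}.$$
With (\ref{lower}) this gives $\#\Gamma_q\le\kappa\,\#\Gamma$. As $\nu\le\#\Gamma$, assertion (2) is proved for $m\ge3$.

\medskip\noindent{\bf Step 5: dimension four.}
Here all groups lie in $SU(2)$, and we must show $\#\Gamma-\#\Gamma_q\ge\#\Gamma/\nu$. Theorem \ref{bgr} gives $\#\Gamma_q<\#\Gamma$, which is the claim when $\Gamma$ is cyclic.

In general, the minimal resolution of $X$ has trivial canonical bundle and a K\"ahler form equal to $\omega$ near infinity. A large compact piece of it is therefore a minimal symplectic filling of the link of $\C^2/\Gamma$. Ohta and Ono \cite{OO} proved that every such filling is diffeomorphic to the Milnor fibre. Its second Betti number is thus the rank of the Dynkin diagram of $\Gamma$. The exceptional curves over $q$ are independent in homology, so the rank for $\Gamma_q$ is at most the rank for $\Gamma$.

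The groups of types $A_k,D_k,E_6,E_7,E_8$ have orders $k+1$, $4k-8$, $24$, $48$, $120$. For the last four types, $\#\Gamma/\nu$ equals $2,4,6,12$. If $\Gamma$ has type $E_6,E_7,E_8$, the rank condition gives $\#\Gamma_q\le16,24,48$ respectively, which suffices. If $\Gamma$ has type $D_k$, $k\ge4$, we only have to exclude $\#\Gamma_q=4k-9$. This number is odd, so $\Gamma_q$ would have type $A_{4k-10}$. But $4k-10>k$.

\medskip\noindent{\bf Step 6: equality.}
The orbifold $M_{m,r}$ attains equality by Example \ref{ex1}. Conversely, let $m\ge3$ and $\#\Gamma_q=r-m+1$. By Step 1, $\Gamma$ is cyclic, and we diagonalize it unitarily. The diagonal torus then acts on $X$ with a dense open orbit.

Linearize the action at a fixed point $q'$. The weights are linearly independent, so $\Gamma_{q'}$ is diagonal and some one-parameter subgroup contracts the chart to $q'$. The chart therefore extends to an equivariant open embedding $\C^m/\Gamma_{q'}\to X$. By Lemma \ref{fixed} these finitely many affine toric varieties cover $X$. So $X$ is a toric variety.

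Since $\pi$ is proper and preserves the holomorphic volume form, the fan of $X$ is the cone over a triangulation of the simplex with vertices $e_1,\dots,e_m$. There is at least one new vertex. All new vertices are interior, because $\pi(E)=\{0\}$. Normalize the volume of the whole simplex to be $r$. Then the volumes of the maximal simplices are the orders of the groups at the fixed points.

The facet opposite $e_i$ belongs to exactly one maximal simplex $\sigma_i$, whose remaining vertex $b_i$ is interior. The $m$ simplices $\sigma_i$ are distinct. By Lemma \ref{fixed}, some maximal simplex has volume at least $r-m+1$. Hence the $\sigma_i$ are the only maximal simplices, and $m-1$ of them have volume one. If $\sigma_i$ and $\sigma_j$ share a facet, then $b_i=b_j$. So all the $b_i$ coincide. After a permutation of the coordinates, this point is $\frac1r(1,\dots,1,r-m+1)$, and it determines a generator of $\Gamma$. Thus the complex orbifold $X$ and the map $\pi$ are determined by $m$ and $r$: they form the weighted blow-up with these weights.

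It remains to compare the metrics, which we do by Calabi's uniqueness argument. The discussion so far applies also to $M_{m,r}$. So on the same $X$ we have two K\"ahler forms $\omega$ and $\omega_0$ with $\omega^m=\omega_0^m$, both Euclidean up to $O(\rho^{1-n})$ in the coordinates $z$. The space $X$ retracts onto the weighted projective space $E$, so $H^2(X,\R)=\R$. Scaling $\omega_0$ and pulling it back by the compensating dilation, we may assume that $\omega-\omega_0$ is exact.

Equality of the volume forms gives $\tr_{\omega_0}(\omega-\omega_0)=O(\rho^{2-2n})$. Solve the Poisson equation which makes
$$\alpha=\omega-\omega_0-\ddb\psi$$
trace-free. A decaying solution exists by Hardy's inequality and the variational method, and comparison with the superharmonic function $\rho^{3-n}$ gives $\psi=O(\rho^{3-n})$. Then $\alpha=O(\rho^{1-n})$ is exact. Radial integration from infinity, together with $H^1(V/\Gamma,\R)=0$, gives $\alpha=d\beta$ with $\beta=O(\rho^{2-n})$. The form $\alpha^2\wedge\omega_0^{m-2}$ is a negative multiple of $|\alpha|^2\omega_0^m$, and its integral vanishes by Stokes' theorem. So $\alpha=0$. Now
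$$\ddb\psi\wedge\sum_{j=0}^{m-1}\omega^j\wedge\omega_0^{m-1-j}=0,$$
and the maximum principle gives $\psi=0$.

We have found a homothety between the Ricci-flat parts of $M$ and $M_{m,r}$. It lifts to a conformal map between the punctured charts at the added points. This map is bi-Lipschitz, since on both sides $u$ is comparable to the inverse square of the Ricci-flat distance from a base point. A bi-Lipschitz map between smooth Riemannian manifolds which is conformal almost everywhere is smooth \cite{LF}. So the homothety extends to a conformal equivalence between $M$ and $M_{m,r}$. \qed

\medskip
Combining the theorem with Proposition \ref{even} gives a statement with no assumption on the compactification.

\begin{cor}
Let $X$ be a non-flat ALE orbifold of dimension $2m\ge6$, with group $\Gamma$ and holonomy contained in $SU(m)$. Then its holonomy is $SU(m)$, and {\rm(\ref{gap})} holds for every $q\in X$, with $\Gamma$ in place of $\Gamma_p$.
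\end{cor}

\section{Examples}

\begin{exa}\label{ex1}
For $r\ge m\ge2$, let $X_{m,r}$ be the quotient of $\C\times(\C^m\sm\{0\})$ by the action of $\C^*$ with weights
$$(-r,1,\dots,1,r-m+1).$$
By \cite[Theorem 1]{AR}, the quotient with weights $(-a_0,a_1,\dots,a_m)$, where the $a_j$ are positive integers without common factor, carries a toric scalar-flat K\"ahler ALE metric with group $\Z_{a_0}$. This metric is Ricci-flat exactly when $a_0=a_1+\dots+a_m$, which is the case here. The orbifold $X_{m,r}$ is simply connected, so its holonomy lies in $SU(m)$ and it has two independent parallel spinors.

For $m\ge3$, let $M_{m,r}=X_{m,r}\cup\{p\}$ be the compactification from Proposition \ref{even}. For $m=2$, a smooth conformal compactification is a weighted projective plane with its Bochner-flat metric \cite[Theorem 2]{AR}, and the spinors extend in the same way. In both cases $M_{m,r}$ has two independent twistor spinors vanishing at $p$. At $q=[0:\dots:0:1]$ we find
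$$\#\Gamma_q=r-m+1=\#\Gamma_p-(m-1).$$
No point other than $p$ has a group of order $r$, so $M_{m,r}$ is not $S^n/\Gamma_p$. Thus (\ref{gap}) is sharp in every even dimension and for every order of $\Gamma_p$ that it allows. If $r$ is prime to $m-1$, there are no singularities outside $\{p,q\}$. For $r=m$ one recovers the compactified Eguchi--Hanson and Calabi spaces considered in \cite{BGR}.
\end{exa}

\begin{exa}
The first inequality in (\ref{gap}) is also attained by non-cyclic groups. Let $m\ge3$, and let $\Gamma\subset SU(m)$ consist of all diagonal matrices whose entries are $r$-th roots of unity. Then $\#\Gamma=r^{m-1}$ and $\nu=r$. The group $\Gamma/\Z_r$ acts on $X_{m,r}$ by holomorphic isometries which preserve $\Omega$ and fix $q$. In the compactified quotient,
$$\#\Gamma_q=(r-m+1)\,r^{m-2}=\Big(1-\frac{m-1}\nu\Big)\#\Gamma_p.$$
\end{exa}

\begin{rem}
Our proof of (\ref{gap}) depends on holomorphic functions and does not apply when $n=8$ and $H=Spin(7)$. We do not know whether $\#\Gamma_q\le\#\Gamma_p-3$ holds in that case. By Theorems \ref{bgr} and \ref{main}, a counterexample would have a non-cyclic group $\Gamma_p$ of even order and a gap of one or two.
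\end{rem}

\end{document}
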